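\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Local derivations on semisimple Lie algebras]
{Local derivations on semisimple Lie algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the theorem of Ayupov and Kudaybergenov
that local derivations of a finite-dimensional semisimple Lie algebra
over an algebraically closed field of characteristic zero are
derivations. The Leibniz rule is checked only when one argument lies in
a Cartan subalgebra, which is enough because the Cartan subalgebras
span the algebra. The same proof applies to parabolic subalgebras.
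\end{abstract}

\maketitle

\section{Introduction}

Local derivations go back to Kadison \cite{Kad} and to Larson and
Sourour \cite{LS}. They are the linear maps which agree at each point
with some derivation, and the basic question is whether such a map must
itself be a derivation. For maps from a C$^*$-algebra into a Banach
bimodule, Johnson \cite{John} showed that it must.

Ayupov and Kudaybergenov \cite{AK} took up this question for
finite-dimensional Lie algebras over an algebraically closed field of
characteristic zero. They found that the answer is positive for
semisimple algebras and negative for filiform ones. Their proof in the
semisimple case has three steps. The first makes the local derivation
vanish on a fixed Cartan subalgebra, by means of a Chevalley basis and
an algebraic number of large degree. The second shows that the root
subspaces are then invariant, by going through the possible lengths of
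root strings. The third reduces the problem to rank two. It handles
type $A$ by a theorem of Bre\v{s}ar on associative algebras, and
$\mathfrak{so}_5$ and $\mathfrak{g}_2$ by separate computations.

Two other routes lead to the same theorem. Over $\mathbb{C}$ it is the
linear case of Dixmier's theorem \cite{Dix} that a polynomial vector
field annihilating the invariant polynomials has the form
$x\mapsto[\varphi(x),x]$ with $\varphi$ polynomial; see also
\cite{LU,Sch}. Also, if $\kappa$ is the Killing form, then $\Delta$ is
a local derivation exactly when $\kappa(\Delta(x),y)$ vanishes on
commuting pairs. So the theorem is equivalent to the statement that
semisimple Lie algebras are zero product determined, which follows from
the work of Wang, Yu and Chen \cite{WYC}; see also \cite{Kos,BGLLZ}.
In both routes the difficulty lies in the quoted result.

This note gives a direct proof which uses none of these results. Its
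main point is that the third step of \cite{AK} can be dropped. The
first two steps give the Leibniz rule for pairs $(h,y)$ with $h$ in the
Cartan subalgebra. That conclusion is linear in $h$, and it holds for
\emph{every} Cartan subalgebra, so it holds for all pairs. We also
replace each of the first two steps by a few lines of uniform argument.
The resulting proof needs no classification, no root strings, no
structure constants and no reduction to simple algebras.

The statements of our two lemmas are due to Ayupov and Kudaybergenov
\cite[Lemmas 3.2, 3.3 and 3.6]{AK}. So is the idea of evaluating a
local derivation on kernels of roots, and on the sum of a Cartan
element and a root vector. Conjugating by an exponential and taking
the first-order term is a standard device; Hao and Chen \cite{HC} use
it for local derivations. Chen, Luo and Xu \cite{CLX} let the Cartan
subalgebra vary, in a different way, in their work on $2$-local
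derivations. That Cartan subalgebras span the algebra is classical.

Section 2 fixes the terminology and Section 3 contains the proof. In
Section 4 we apply the same argument to parabolic subalgebras.

\section{Preliminaries}

Throughout, $\F$ is an algebraically closed field of characteristic
zero, and Lie algebras are finite-dimensional over $\F$.

A linear map $D$ of a Lie algebra $\LL$ into itself is a
\emph{derivation} if it obeys the Leibniz rule
$D([x,y])=[D(x),y]+[x,D(y)]$. The derivations $\ad(a)\colon
x\mapsto[a,x]$ are called \emph{inner}. A linear map
$\Delta\colon\LL\to\LL$ is a \emph{local derivation} if each
$x\in\LL$ satisfies $\Delta(x)=D_x(x)$ for some derivation $D_x$.
Subtracting a derivation from a local derivation leaves a local
derivation.

A semisimple Lie algebra $\LL$ has only inner derivations
\cite[\S5.3]{Hum}. Its local derivations are therefore the linear maps
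$\Delta$ such that
\begin{equation}\label{local}
\Delta(x)\in[\LL,x]\qquad\text{for all }x\in\LL.
\end{equation}

\section{Local derivations of semisimple Lie algebras}

\begin{theorem}[{\cite[Theorem 3.1]{AK}}]\label{main}
Every local derivation of a finite-dimensional semisimple Lie algebra
$\LL$ over $\F$ is a derivation.
\end{theorem}

Let $\HH$ be any Cartan subalgebra of $\LL$, with root system $R$. For
$\beta\in\HH^*$ put
$\LL_\beta=\{x\in\LL:[h,x]=\beta(h)x\text{ for all }h\in\HH\}$. We
need three textbook facts \cite[\S\S2.3, 8.1, 8.2, 8.4]{Hum}.
\begin{enumerate}
\item[(a)] $\LL=\bigoplus_{\beta\in R\cup\{0\}}\LL_\beta$, where
$\LL_0=\HH$ and $[\LL_\alpha,\LL_\beta]\subseteq\LL_{\alpha+\beta}$.
\item[(b)] The only roots proportional to a root $\alpha$ are
$\pm\alpha$.
\item[(c)] If $\alpha\in R$ and $z\in\LL_\alpha$, then $\ad(z)$ is
nilpotent. So $\sigma_t=\exp(t\ad(z))$ is an automorphism of $\LL$
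with inverse $\sigma_{-t}$, and it is polynomial in $t\in\F$.
\end{enumerate}
Write $x_\beta$ for the component of $x$ in $\LL_\beta$. For $h\in\HH$
and $b\in\LL$, and with $z$ as in (c), the definitions give
\begin{align}
[b,h]_\beta&=-\beta(h)\,b_\beta,\label{comp}\\
\sigma_t(h)&=h-t\,\alpha(h)\,z.\label{exp}
\end{align}

We proceed in three steps: we normalize the map on $\HH$, we show that
it then preserves the root subspaces, and we let $\HH$ vary.

\begin{lemma}\label{one}
For each local derivation $\Delta$ of $\LL$ there is $a\in\LL$ such
that $\Delta-\ad(a)$ vanishes on $\HH$.
\end{lemma}

\begin{proof}
Let $\beta\in R\cup\{0\}$. By \eqref{local} and \eqref{comp}, the
linear map $h\mapsto\Delta(h)_\beta$ on $\HH$ vanishes on $\ker\beta$.
Hence it has the form $h\mapsto-\beta(h)a_\beta$ with
$a_\beta\in\LL_\beta$. For $a=\sum_\beta a_\beta$, formula
\eqref{comp} gives $\Delta(h)=[a,h]$.
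\end{proof}

\begin{lemma}\label{two}
If a local derivation $T$ of $\LL$ vanishes on $\HH$, then
$T(\LL_\alpha)\subseteq\LL_\alpha$ for all $\alpha\in R$.
\end{lemma}

\begin{proof}
Let $z\in\LL_\alpha$. Since $T(z)\in[\LL,z]$ and $\LL_{-2\alpha}=0$,
we have $T(z)_{-\alpha}=0$.

Now let $\beta\in R\cup\{0\}$ with $\beta\neq\pm\alpha$. By (b) there
is $h\in\HH$ with $\alpha(h)=1$ and $\beta(h)=0$. By \eqref{exp} and
\eqref{local}, for every $t\in\F$,
\[
-t\,T(z)=T(\sigma_t(h))\in[\LL,\sigma_t(h)]=\sigma_t([\LL,h]).
\]
Thus $t\,\sigma_{-t}(T(z))\in[\LL,h]$, and \eqref{comp} gives
\[
t\,\bigl(\sigma_{-t}(T(z))\bigr)_\beta=0\qquad\text{for all }t\in\F.
\]
The left side is a polynomial in $t$ whose coefficient of $t$ is
$T(z)_\beta$. As $\F$ is infinite, $T(z)_\beta=0$. Hence
$T(z)\in\LL_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Delta$ be a local derivation. The set
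\[
S=\{x\in\LL:\ \Delta([x,y])=[\Delta(x),y]+[x,\Delta(y)]
\text{ for all }y\in\LL\}
\]
is a linear subspace of $\LL$, and we must show that $S=\LL$.

Let $\HH$ be any Cartan subalgebra, and take $T=\Delta-\ad(a)$ as in
Lemma~\ref{one}. By Lemma~\ref{two}, $T$ preserves every $\LL_\beta$,
so it commutes with $\ad(h)$ for $h\in\HH$. As $T(h)=0$, we get
\[
T([h,y])=[h,T(y)]=[T(h),y]+[h,T(y)]\qquad\text{for all }y\in\LL.
\]
The derivation $\ad(a)$ also obeys the Leibniz rule, so $h\in S$. Thus
\emph{$S$ contains every Cartan subalgebra of $\LL$}.

Now fix $\HH$. Given $\alpha\in R$ and $z\in\LL_\alpha$, choose
$h\in\HH$ with $\alpha(h)=1$. Since $\sigma_1$ is an automorphism,
$\sigma_1(\HH)$ is also a Cartan subalgebra, and \eqref{exp} gives
\[
z=h-\sigma_1(h)\in\HH+\sigma_1(\HH)\subseteq S.
\]
So $S$ contains $\HH$ and all the root subspaces. By (a), $S=\LL$.
\end{proof}

\section{Local derivations on parabolic subalgebras}

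The proof above uses so little of the structure of $\LL$ that it
applies to many subalgebras as well. For Borel subalgebras of simple
Lie algebras, the last assertion of the next theorem is due to Yu and
Chen \cite{YC}.

\begin{theorem}
Let $\PP$ be a subalgebra of a semisimple Lie algebra $\LL$ which
contains a Cartan subalgebra of $\LL$. If a linear map
$\Delta\colon\PP\to\PP$ satisfies $\Delta(x)\in[\PP,x]$ for all
$x\in\PP$, then $\Delta$ is a derivation. In particular, every local
derivation of a parabolic subalgebra of $\LL$ is a derivation.
\end{theorem}

\begin{proof}
Let $\HH$ be any Cartan subalgebra of $\LL$ contained in $\PP$. Being
invariant under $\ad(\HH)$, the algebra $\PP$ is the direct sum of the
spaces $\PP\cap\LL_\beta$. The roots that occur form a subset of $R$,
so (a) and (b) hold for $\PP$. For $z\in\PP\cap\LL_\alpha$ with
$\alpha\in R$, the map $\sigma_t$ restricts to an automorphism of
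$\PP$. So (c) holds too, and $\sigma_1(\HH)$ is again a Cartan
subalgebra of $\LL$ contained in $\PP$.

The only property of the maps used in Section 3 was \eqref{local}.
The three proofs given there therefore apply with $\PP$ in place of
$\LL$, and with $\HH$ ranging over the Cartan subalgebras of $\LL$
contained in $\PP$. This proves the first assertion.

The second follows because every derivation of a parabolic subalgebra
of $\LL$ is inner. This is a theorem of Tolpygo over $\mathbb{C}$; for
our field $\F$ see \cite[Proposition 5.1]{Bri}.
\end{proof}

\end{document}
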